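\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\lk}{\prec_{\K}}
\newenvironment{pf}[1]
{\renewcommand{\qedsymbol}{$\square_{\text{#1}}$}\begin{proof}}{\end{proof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Limit models in categorical metric AECs]
{Limit Models in Categorical Metric Abstract Elementary Classes:
a proof without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Villaveces and Zambrano that limit
models of density character $\mu$ are unique over their base in a
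$\mu^+$-categorical \emph{metric abstract elementary class} with
amalgamation, joint embedding and arbitrarily large models. The proof
filters one Ehrenfeucht--Mostowski model in two ways. It uses no types,
independence relations or towers, and it shows that the original
hypotheses of superstability and continuity of types can be dropped.
\end{abstract}

\maketitle

\section{Preliminaries - Why linear orders instead of towers?}

Limit models serve as a substitute for saturated models in the work of
Shelah~\cite{Sh394} and of Shelah and Villaveces~\cite{ShVi} on
categoricity in abstract elementary classes (AECs). A limit model over $M$
is reached from $M$ by a chain of universal extensions, and the uniqueness
problem asks whether its isomorphism type over $M$ depends on the length
of the chain. For chains of the same length a back and forth argument is
enough. So the task is to find one model that is a limit over $M$ for two
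prescribed lengths.

The usual solution builds an array of \emph{towers}, which are chains of
models carrying non-splitting data. It comes from~\cite{ShVi} and was
developed by VanDieren~\cite{Va1,Va2} and by Grossberg, VanDieren and
Villaveces~\cite{GrVaVi}. It underlies Vasey's uniqueness theorem below an
arbitrary categoricity cardinal in discrete AECs~\cite{Vas}. For
uniqueness results based on independence relations instead of
categoricity, see~\cite{BoVa,BeMa,Be}.

Villaveces and Zambrano~\cite{ViZa} carried the tower method over to
metric AECs. They proved that limit models of density character $\mu$ are
unique over their base, assuming amalgamation, joint embedding,
arbitrarily large models, categoricity in $\mu^+$, continuity of types
(CTP) and a form of superstability. Their proof uses
$\varepsilon$-splitting and smooth independence, reduced towers (their
density, unions and continuity), relatively full towers, and a saturated
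model obtained by means of Ehrenfeucht--Mostowski (EM) models.

Here we prove their theorem, without CTP or superstability, from EM models
alone. Let $Q$ be the lexicographic order $\mu^{<\omega}$. For a linear
order $I$, let $F(I)$ be the EM model whose skeleton consists of one copy
of $Q$, a \emph{block}, for each point of $I$. We show that
\begin{equation}\tag{$*$}
\emptyset\neq I\subsetneq J,\quad |J|\le\mu
\qquad\Longrightarrow\qquad F(J)\text{ is universal over }F(I).
\end{equation}
The rectangle $\theta_1\times\theta_2$ can be exhausted by columns or by
rows. By $(*)$, the model $F(\theta_1\times\theta_2)$ is then a limit
model of length $\theta_1$ and also of length $\theta_2$.

The closest earlier argument is in Chapter~10 of Baldwin's book~\cite{Ba},
which builds on~\cite{Sh394}; Lieberman and Rosick\'y give a
category-theoretic version in~\cite[Section~5]{LiRo2}. For discrete
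classes, it shows that a copy of $\mu^{<\omega}$ placed at the \emph{end}
of the skeleton gives a universal extension, so that $F(\theta)$ is a
$(\mu,\theta)$-limit model \cite[Lemma~10.16]{Ba}. This is used there to
show that limit models are saturated when $\mu>LS(\K)$; see
also~\cite[Fact~2.2]{GrVa}. Uniqueness of saturated models of size $\mu$,
however, does not by itself give an isomorphism fixing a base of size
$\mu$.

The order $Q$ and its use to obtain universality are taken from that
argument, and the aim of making one model a limit in two ways is taken
from the tower proofs. We add two observations. The first is that the new
block may be placed in \emph{any} cut, which is what allows the rectangle.
The second is that $Q$ also gives the existence of universal extensions
directly (Lemma~\ref{existence}), so that Galois stability and the metric
on types are not needed.

Sections~\ref{basic} and~\ref{tools} contain standard material. The
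argument itself is in Sections~\ref{core} and~\ref{uniqueness}. We use no
result of~\cite{ViZa}. The only results quoted without proof are the
Erd\H{o}s--Rado theorem and the passage from chains to directed limits,
both in the construction of EM models.

\section{Background on metric AECs}\label{basic}

A \emph{structure} is a nonempty complete metric space with constants,
continuous functions and continuous $[0,1]$-valued predicates interpreting
a fixed language. Isomorphisms are isometric. The \emph{density character}
$dc(X)$ is the least size of a dense subset of $X$.

\begin{definition}[\cite{HiHy,ViZa}]
A \emph{metric abstract elementary class} (MAEC) is a class $\K$ of
structures with a partial order $\lk$ refining the substructure relation,
both invariant under isomorphism, such that:
\begin{enumerate}
\item (Chains) The completion $\overline{\bigcup_i M_i}$ of the union of a
$\lk$-chain is, in a unique way, a member of $\K$. It is a $\lk$-extension
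of each $M_i$, and it is $\lk N$ whenever all $M_i\lk N$.
\item (Coherence) If $M_1\subseteq M_2$ and $M_1,M_2\lk N$, then
$M_1\lk M_2$.
\item (DLS) There is an infinite cardinal $LS(\K)$ such that every subset
$X$ of a model $N\in\K$ lies in some $M\lk N$ with
$dc(M)\le dc(X)+LS(\K)$.
\end{enumerate}
\end{definition}

An \emph{extension} always means a $\lk$-extension, and an
\emph{embedding} is an isomorphism onto a $\lk$-submodel. An embedding is
\emph{over} $M$ if it fixes $M$ pointwise. A chain is \emph{continuous} if
each limit term is the completion of the union of the earlier terms. As in
discrete AECs, the chain axiom implies that every directed system of
embeddings has a direct limit (a colimit in $\K$), namely the completion
of its union; see~\cite[Section~2]{LiRo1}.

We write $\K_\lambda$ for the models of density character $\lambda$. The
class is \emph{$\lambda$-categorical} if $\K_\lambda$ has exactly one
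member up to isomorphism. It has the \emph{joint embedding property} (JEP)
if any two models embed into a common model. It has the \emph{amalgamation
property} (AP) if any two extensions of a model $M$ embed over $M$ into a
common extension of $M$.

\begin{assumption}
Throughout, $\K$ is an MAEC with AP, JEP and models of arbitrarily large
density character, and $\mu\ge LS(\K)$.
\end{assumption}

The inequality $\mu\ge LS(\K)$ is the usual convention for limit models.
It is implicit in~\cite{ViZa}, in the constructions of models of density
character $\mu$ and in the use of EM models.

\begin{remark}\label{extensions}
In a metric space, choose a maximal $1/n$-separated set for each $n\ge1$.
The union of these sets is dense. So if $dc(X)>\chi\ge\aleph_0$, then $X$
has an $\varepsilon$-separated subset of size $\chi^+$ for some
$\varepsilon>0$. By JEP, every $M\in\K_\mu$ has an extension of density
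character greater than $\mu$. Hence, by DLS and coherence, $M$ has an
extension in $\K_{\mu^+}$ and a proper extension in $\K_\mu$.
\end{remark}

\begin{lemma}\label{long}
Let $(N_\alpha:\alpha<\mu^+)$ be an increasing chain in $\K_\mu$, and let
$C=\overline{\bigcup_\alpha N_\alpha}$.
\begin{enumerate}
\item If $M\lk C$ and $dc(M)\le\mu$, then $M\lk N_\alpha$ for some
$\alpha<\mu^+$.
\item If the chain is strictly increasing, then $dc(C)=\mu^+$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{long}}
(1) Take a dense subset of $M$ of size at most $\mu$, and write each of
its points as the limit of a sequence from $\bigcup_\alpha N_\alpha$. As
$\mu^+$ is regular, all these sequences lie in a single $N_\alpha$. Since
$N_\alpha$ is complete, it contains $M$, and coherence applies.

(2) Clearly $dc(C)\le\mu^+$. If $dc(C)\le\mu$, then (1) gives $C=N_\alpha$
for some $\alpha$, which is impossible.
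\end{pf}

\section{Limits and Ehrenfeucht--Mostowski models}\label{tools}

This section recalls the two classical tools of the proof. Neither of them
depends on categoricity.

\subsection{Limit models of equal length}

\begin{definition}[Universality]
Let $M\lk N$ be in $\K_\mu$. Then $N$ is \emph{universal over} $M$ if
every extension of $M$ in $\K_\mu$ embeds into $N$ over $M$.
\end{definition}

\begin{remark}[Monotonicity]\label{mono}
If $M_0\lk M_1\lk M_2\lk M_3$ are in $\K_\mu$ and $M_2$ is universal over
$M_1$, then $M_3$ is universal over $M_0$. Indeed, by AP and DLS, any
extension of $M_0$ in $\K_\mu$ embeds over $M_0$ into an extension of
$M_1$ in $\K_\mu$, and the latter embeds into $M_2$ over $M_1$.
\end{remark}

\begin{definition}[Limit models]
Let $M\in\K_\mu$ and let $\theta<\mu^+$ be a limit ordinal. A model is a
\emph{$(\mu,\theta)$-limit over} $M$ if it has the form
$\overline{\bigcup_{i<\theta}M_i}$, where $(M_i:i<\theta)$ is an
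increasing continuous chain in $\K_\mu$, $M_0=M$, and each $M_{i+1}$ is
universal over $M_i$.
\end{definition}

These are the $(\mu,\theta)$-$d$-limit models of~\cite{ViZa}.

\begin{fact}[Back and forth]\label{backforth}
Any two $(\mu,\theta)$-limits over $M$ are isomorphic over $M$.
\end{fact}

\begin{pf}{Fact \ref{backforth}}
Let $(M_i:i\le\theta)$ and $(N_i:i\le\theta)$ be the witnessing chains,
with the two limit models added as last terms. We build increasing
embeddings $f_i:M_i\to N_i$ for even $i\le\theta$, starting with the
identity on $M$. Given $f_i$, use the universality of $M_{i+1}$ over $M_i$
to extend $f_i^{-1}$ to an embedding $g:N_{i+1}\to M_{i+1}$. Then use the
universality of $N_{i+2}$ over $N_{i+1}$ to extend $g^{-1}$ to
$f_{i+2}:M_{i+2}\to N_{i+2}$. This map extends $f_i$, and its range
contains $N_{i+1}$. At limit stages, extend the union of the earlier maps
to the completion; the result is an embedding by the chain axiom. The
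range of $f_\theta$ is complete and dense in $N_\theta$, so $f_\theta$ is
onto.
\end{pf}

\subsection{EM models in MAECs}

For EM models in metric classes see~\cite{HiHy,LiRo1}. Since the
hypotheses and the size bounds vary between sources, we include a proof of
the version we need. It is Morley's argument~\cite{Mo}.

\begin{fact}[EM models]\label{EM}
There is a functor $E$, from linear orders and order embeddings to $\K$
and its embeddings, such that for every linear order $I$:
\begin{enumerate}
\item the images of the models $E(s)$, for finite $s\subseteq I$, have
dense union in $E(I)$;
\item if $|I|\ge LS(\K)$, then $dc(E(I))=|I|$.
\end{enumerate}
\end{fact}

\begin{pf}{Fact \ref{EM}}
Put $\kappa=LS(\K)$ and $\nu=\kappa^{\aleph_0}$. A \emph{system} on a
finite linear order $s$ is a family $(M_t,e_t)_{t\subseteq s}$ of models
of density character at most $\kappa$ and surjections $e_t:\nu\to M_t$,
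with $M_t\lk M_u$ for $t\subseteq u$. Systems on $s$ and $s'$ have the
same \emph{colour} if there are an order isomorphism $h:s\to s'$ and an
isomorphism $M_s\to M'_{s'}$ that sends $e_t(\xi)$ to $e'_{h[t]}(\xi)$ for
all $t$ and $\xi$. Such an isomorphism is unique. The number of colours is
bounded by some infinite cardinal $\rho$.

Let $\chi=\beth_{\rho^+}$. By Remark~\ref{extensions}, some model $C$
contains an $\varepsilon$-separated sequence $(a_i:i<\chi)$ with
$\varepsilon>0$. By induction on $|s|$, choose for each finite
$s\subseteq\chi$ a model $M_s\lk C$ of density character at most $\kappa$
that contains $a_i$ for $i\in s$ and $M_t$ for $t\subsetneq s$. Choose
surjections $e_s:\nu\to M_s$ with $e_{\{i\}}(0)=a_i$. By coherence, each
finite $s\subseteq\chi$ now carries a system, and hence a colour.

We find colours $c_0,c_1,\dots$ with the following property: for all
$n<\omega$ and $\alpha<\rho^+$, there is $X\subseteq\chi$ with
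$|X|\ge\beth_\alpha$ whose $k$-element subsets have colour $c_k$ for every
$k\le n$. Let $c_0$ be the colour of $\emptyset$, and suppose
$c_0,\dots,c_n$ are given. The Erd\H{o}s--Rado theorem~\cite{ErRa} states
that $\beth_n(\sigma)^+\to(\sigma^+)^{n+1}_\sigma$ for every infinite
$\sigma$. For $\rho\le\alpha<\rho^+$, apply it with $\sigma=\beth_\alpha$
to a set that works for $n$ and $\alpha+\omega$. This gives a subset of
size at least $\beth_\alpha$ whose $(n+1)$-element subsets all have one
colour. Let $c_{n+1}$ be a colour that arises for unboundedly many
$\alpha<\rho^+$.

In particular, the restriction of a system of colour $c_n$ to any
$k$-element subset has colour $c_k$. For a finite order $s$, take a system
on $s$ of colour $c_{|s|}$ and let $E(s)$ be its top model. For an
embedding $h:s\to s'$, let $E(h)$ be the unique isomorphism from the
system on $s$ onto the restriction to $h[s]$ of the system on $s'$.
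Uniqueness makes this a functor. Extend it to all orders by letting $E(I)$
be the direct limit of the $E(s)$ for finite $s\subseteq I$. This gives
(1), and hence $dc(E(I))\le|I|+\kappa$. The images of the points
$e_{\{i\}}(0)$, $i\in I$, are $\varepsilon$-separated in $E(I)$, because
$c_2$ is the colour of a pair from $\chi$. This gives (2).
\end{pf}

For $I\subseteq J$ we identify $E(I)$ with its image in $E(J)$. By
functoriality, an order embedding that fixes $I$ pointwise induces an
embedding over $E(I)$. By (1), if $I$ is the union of an increasing chain
of suborders $I_\alpha$, then $E(I)=\overline{\bigcup_\alpha E(I_\alpha)}$.

\section{Blocks: the heart of the argument}\label{core}

We now prove $(*)$. We first show that a single block has room for any
well-ordered sequence of fewer than $\mu^+$ blocks. Categoricity then
turns this into universality.

\subsection{Compression into one block}

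We write $A+B$ for the ordered sum of two linear orders. Products are
ordered lexicographically, so $I\times Q$ is the sum of copies of $Q$
indexed by $I$.

\begin{definition}
Let $Q=\mu^{<\omega}$ be the set of finite sequences of ordinals below
$\mu$, ordered lexicographically, with each sequence preceding its proper
extensions. For a linear order $I$, put
\[
F(I):=E(I\times Q).
\]
\end{definition}

If $I\ne\emptyset$, then $dc(F(I))=|I|+\mu$. Like $E$, the functor $F$
takes unions of increasing chains to completions of unions. The following
property of $Q$ is well known.

\begin{lemma}\label{order}
For every $\alpha<\mu^+$, the order $\alpha\times Q$ embeds into $Q$.
\end{lemma}

\begin{pf}{Lemma \ref{order}}
The map $(\xi,q)\mapsto\langle\xi\rangle^\frown q$ embeds $\mu\times Q$
into $Q$. This covers $\alpha\le\mu$, and we continue by induction. If
$\mu<\alpha<\mu^+$, write $\alpha$ as an ordered sum
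$\sum_{\xi<\delta}\alpha_\xi$ with $\delta\le\mu$ and all
$\alpha_\xi<\alpha$. (For a successor, split off the last point. For a
limit, cut along a continuous cofinal sequence of length $cf(\alpha)$.)
Each $\alpha_\xi\times Q$ embeds into $\{\xi\}\times Q$ by the induction
hypothesis. So $\alpha\times Q$ embeds into $\mu\times Q$, and hence into
$Q$.
\end{pf}

\begin{lemma}[Compression]\label{compression}
Let $A$ and $B$ be linear orders, possibly empty, of size at most $\mu$.
If $N\in\K_\mu$ and $N\lk F(A+\mu^++B)$, then there is an embedding
$N\to F(A+1+B)$ that fixes $N\cap F(A+B)$ pointwise.
\end{lemma}

\begin{pf}{Lemma \ref{compression}}
By Lemma~\ref{long}(1), $N\lk F(A+\alpha+B)$ for some $\alpha<\mu^+$. By
Lemma~\ref{order}, there is an order embedding
\[
h:(A+\alpha+B)\times Q\longrightarrow(A+1+B)\times Q
\]
that is the identity on $(A+B)\times Q$. Restrict $E(h)$ to $N$.
\end{pf}

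\subsection{Universality from categoricity}

In this subsection we assume that $\K$ is $\mu^+$-categorical.

\begin{lemma}[Existence of universal extensions]\label{existence}
Every $M\in\K_\mu$ has an extension in $\K_\mu$ that is universal over
$M$.
\end{lemma}

\begin{pf}{Lemma \ref{existence}}
Suppose not. Build an increasing continuous chain
$(N_\alpha:\alpha<\mu^+)$ in $\K_\mu$, with $N_0=M$, such that
$N_{\alpha+1}$ does not embed into $N_\alpha$ over $M$. To obtain
$N_{\alpha+1}$, amalgamate $N_\alpha$ over $M$ with a model witnessing
that $N_\alpha$ is not universal over $M$, and apply DLS.

The chain is strictly increasing. By Lemma~\ref{long}(2) and categoricity,
we may assume that $\overline{\bigcup_\alpha N_\alpha}=F(\mu^+)$. Two
applications of Lemma~\ref{long}(1) give $\gamma,\alpha<\mu^+$ with
\[
M\lk F(\gamma)\qquad\text{and}\qquad F(\gamma+1)\lk N_\alpha .
\]
Since $\mu^+=\gamma+\mu^+$, Lemma~\ref{compression} applies with
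$A=\gamma$ and $B=\emptyset$. It embeds $N_{\alpha+1}$ into $F(\gamma+1)$,
and hence into $N_\alpha$, over $M$. This is a contradiction.
\end{pf}

\begin{lemma}\label{homogeneity}
Let $M\lk C$, with $M\in\K_\mu$ and $C\in\K_{\mu^+}$. Then every extension
of $M$ in $\K_\mu$ embeds into $C$ over $M$.
\end{lemma}

\begin{pf}{Lemma \ref{homogeneity}}
By Lemma~\ref{existence} and Remark~\ref{extensions}, there is a strictly
increasing continuous chain $(N_\alpha:\alpha<\mu^+)$ in $\K_\mu$ with
each $N_{\alpha+1}$ universal over $N_\alpha$. By Lemma~\ref{long}(2) and
categoricity, we may assume that $\overline{\bigcup_\alpha N_\alpha}=C$.
Then $M\lk N_\alpha$ for some $\alpha$, and $N_{\alpha+1}$ is universal
over $M$ by Remark~\ref{mono}.
\end{pf}

\begin{proposition}[One new block suffices]\label{block}
Let $J$ be a linear order of size at most $\mu$, and let
$\emptyset\ne I\subsetneq J$. Then $F(J)$ is universal over $F(I)$.
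\end{proposition}

\begin{pf}{Prop. \ref{block}}
Pick $t\in J\setminus I$, and write $I=A+B$, where $A$ and $B$ are the
parts of $I$ below and above $t$. Let $N\in\K_\mu$ extend $F(I)$. The
model $F(A+\mu^++B)$ also extends $F(I)$, and it has density character
$\mu^+$. Lemmas~\ref{homogeneity} and~\ref{compression} give, in turn,
embeddings
\[
N\longrightarrow F(A+\mu^++B)\qquad\text{and}\qquad
N'\longrightarrow F(A+1+B)
\]
over $F(I)$, where $N'$ is the image of the first. Finally, sending the
middle point to $t$ embeds $A+1+B$ into $J$ over $I$. So $F(A+1+B)$ embeds
into $F(J)$ over $F(I)$.
\end{pf}

\section{Uniqueness over the base}\label{uniqueness}

It remains to apply Proposition~\ref{block} to the columns and to the rows
of a rectangle.

\begin{proposition}\label{rectangle}
Suppose that $\K$ is $\mu^+$-categorical. Let $M\in\K_\mu$, and let
$\theta_1,\theta_2<\mu^+$ be limit ordinals. Then some model is both a
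$(\mu,\theta_1)$-limit and a $(\mu,\theta_2)$-limit over $M$.
\end{proposition}

\begin{pf}{Prop. \ref{rectangle}}
Let $M^*=F(\theta_1\times\theta_2)$. By Remark~\ref{extensions} and
categoricity, $M$ embeds into $F(\mu^+)$. By Lemma~\ref{compression} with
$A=B=\emptyset$, it embeds into $F(1)$. After renaming the points of
$M^*$, we may therefore assume that $M\lk F(\{(0,0)\})$.

Define two chains of submodels of $M^*$ by $P_0=R_0=M$ and
\[
P_i=F(i\times\theta_2)\quad(0<i<\theta_1),\qquad
R_j=F(\theta_1\times j)\quad(0<j<\theta_2).
\]
The sets $i\times\theta_2$, for $0<i<\theta_1$, have size at most $\mu$
and form a strictly increasing continuous chain with union
$\theta_1\times\theta_2$. So $(P_i:i<\theta_1)$ is an increasing
continuous chain in $\K_\mu$ with $\overline{\bigcup_iP_i}=M^*$. By
Proposition~\ref{block}, $P_{i+1}$ is universal over $P_i$ for $i>0$. By
the same proposition, $P_1$ is universal over $F(\{(0,0)\})$, and hence
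over $P_0=M$ by Remark~\ref{mono}. Thus $M^*$ is a $(\mu,\theta_1)$-limit
over $M$.

Proposition~\ref{block} puts no condition on the position of the new
points, so the same reasoning applies to the sets $\theta_1\times j$.
Hence $(R_j:j<\theta_2)$ witnesses that $M^*$ is a $(\mu,\theta_2)$-limit
over $M$.
\end{pf}

\begin{theorem}\label{main}
Let $\K$ be an MAEC with AP, JEP and arbitrarily large models. Suppose
that $\K$ is $\mu^+$-categorical, where $\mu\ge LS(\K)$. Let $M\in\K_\mu$,
and let $\theta_1,\theta_2<\mu^+$ be limit ordinals. If $M_\ell$ is a
$(\mu,\theta_\ell)$-limit over $M$ for $\ell=1,2$, then $M_1$ and $M_2$
are isomorphic over $M$.
\end{theorem}

\begin{pf}{Theorem \ref{main}}
By Fact~\ref{backforth}, each of $M_1$ and $M_2$ is isomorphic over $M$ to
the model given by Proposition~\ref{rectangle}.
\end{pf}

\begin{remark}
The main theorem of~\cite{ViZa} is the case of Theorem~\ref{main} in which
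$\K$ also satisfies CTP and their superstability assumption. Read with
cardinalities and unions in place of density characters and completions,
the proof applies to discrete AECs as well, including the case
$\mu=LS(\K)$. It relies on categoricity, and it does not address
uniqueness under superstability alone.
\end{remark}

\begin{thebibliography}{GrVaVi}

\bibitem[Ba]{Ba} J.~T. Baldwin, \emph{Categoricity}, University Lecture
Series 50, American Mathematical Society, 2009.

\bibitem[Be]{Be} J.~Beard, \emph{Long limit models are isomorphic assuming
a splitting-like relation}, arXiv:2511.18665.

\bibitem[BeMa]{BeMa} J.~Beard and M.~Mazari-Armida, \emph{On the spectrum
of limit models}, arXiv:2503.11605.

\bibitem[BoVa]{BoVa} W.~Boney and M.~VanDieren, \emph{Limit models in
strictly stable abstract elementary classes}, arXiv:1508.04717.

\bibitem[ErRa]{ErRa} P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus
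in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem[GrVa]{GrVa} R.~Grossberg and M.~VanDieren, \emph{Categoricity
from one successor cardinal in tame abstract elementary classes}, J. Math.
Log. 6 (2006); arXiv:math/0510004.

\bibitem[GrVaVi]{GrVaVi} R.~Grossberg, M.~VanDieren and A.~Villaveces,
\emph{Uniqueness of limit models in classes with amalgamation}, Math. Log.
Q. 62 (2016); arXiv:1507.02118.

\bibitem[HiHy]{HiHy} \AA.~Hirvonen and T.~Hyttinen, \emph{Categoricity in
homogeneous complete metric spaces}, Arch. Math. Logic 48 (2009),
269--322.

\bibitem[LiRo1]{LiRo1} M.~Lieberman and J.~Rosick\'y, \emph{Metric
abstract elementary classes as accessible categories}, J. Symb. Log. 82
(2017); arXiv:1504.02660.

\bibitem[LiRo2]{LiRo2} M.~Lieberman and J.~Rosick\'y, \emph{Approximations
of superstability in concrete accessible categories}, arXiv:1505.06047.

\bibitem[Mo]{Mo} M.~Morley, \emph{Omitting classes of elements}, in: The
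Theory of Models, North-Holland, 1965, 265--273.

\bibitem[Sh394]{Sh394} S.~Shelah, \emph{Categoricity for abstract classes
with amalgamation}, Ann. Pure Appl. Logic 98 (1999), 261--294.

\bibitem[ShVi]{ShVi} S.~Shelah and A.~Villaveces, \emph{Toward
categoricity for classes with no maximal models}, Ann. Pure Appl. Logic 97
(1999), 1--25.

\bibitem[Va1]{Va1} M.~VanDieren, \emph{Categoricity in abstract elementary
classes with no maximal models}, Ann. Pure Appl. Logic 141 (2006),
108--147; erratum, ibid. 164 (2013).

\bibitem[Va2]{Va2} M.~VanDieren, \emph{Superstability and symmetry}, Ann.
Pure Appl. Logic 167 (2016); arXiv:1507.01990.

\bibitem[Vas]{Vas} S.~Vasey, \emph{Saturation and solvability in abstract
elementary classes with amalgamation}, Arch. Math. Logic 56 (2017);
arXiv:1604.07743.

\bibitem[ViZa]{ViZa} A.~Villaveces and P.~Zambrano, \emph{Limit models in
metric abstract elementary classes: the categorical case},
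arXiv:1304.6797.

\end{thebibliography}

\end{document}
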